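\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\hA{\widehat{A}}
\newcommand\red{\mathrm{red}}
\newcommand\et{\mathrm{et}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Principal bundles on affine curves]{A direct proof of the triviality of principal bundles on singular affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Fakhruddin proved that an affine curve over an algebraically closed field, whatever its singularities, carries no non-trivial principal bundle under a semisimple group whose fundamental group has order invertible in the field. We give a shorter proof, in which the poles of a rational section are removed by one polynomial approximation on the curve itself. It needs neither Harder's theorem for smooth curves nor descent from the normalization. Their result for semi-normal curves is recovered as well.
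\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a connected reductive group over $k$. By work of Steinberg \cite{Ste65} and Borel--Springer \cite{BS68}, a principal $G$-bundle on a curve over $k$ has a rational section. When the curve is smooth and affine, and $G$ is semisimple and simply connected, a theorem of Harder \cite[Satz 3.3]{Har67} then provides a global section.

For $G=\operatorname{SL}(r)$, Serre's splitting theorem \cite{Ser58} shows that smoothness of the curve is unnecessary. Belkale and Fakhruddin proved this for general $G$, and used a version for families to describe conformal blocks on stable curves. The purpose of this note is to simplify the proof of their theorem. A \emph{curve} will mean any $k$-scheme of finite type and of dimension at most one; it need not be reduced, irreducible or connected.

\begin{theorem}[{\cite[Theorem 1.1]{BF19}}]\label{triv}
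Let $G$ be a semisimple group over the algebraically closed field $k$, and suppose that the characteristic of $k$ does not divide $|\pi_1(G)|$. Then every principal $G$-bundle $E$ on an affine curve $C$ over $k$ has a section, and so is trivial.
\end{theorem}

The essential case is that of reduced $C$ and simply connected $G$. Take a rational section of $E$, and a formal section at its poles. On the punctured formal branches of $C$ the two differ by a product of elements of root subgroups. Replace the parameters of these elements by nearby functions on the punctured curve. The resulting product removes the poles of the rational section.

This mechanism is classical for Dedekind rings. Harder derives his theorem from strong approximation \cite[Korollar 2.3.2]{Har67}, and the closest argument to ours that we know is that of Panin and Stavrova \cite[Section 2]{PS25}, who patch bundles along a completion of a Dedekind domain and approximate unipotent elements. What we add is the observation that the approximation can be carried out on a singular curve directly, and on sections, so that no bundles have to be patched.

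In \cite{BF19}, by contrast, Harder's theorem is the starting point. It trivializes $E$ on the normalization of $C$. The trivialization is then corrected on a thickening of the preimage of the singular locus, by means of a map $\mathbb{A}^n\to G$ whose smooth locus surjects onto $G$, and finally it is descended to $C$ (Lemmas 2.1--2.3 and 2.5--2.7 there). Below, Harder's theorem and these further steps are all replaced by Lemma \ref{approx}, an elementary statement about polynomials. A second route in \cite[Section 3]{BF19}, modelled on \cite{DS95} and designed for families, also rests on descent from the normalization, and continues through Borel reductions and bundles of rank two. For later work on families see \cite{BF18,GPS19,BS26}; we do not treat them here.

The same lemma gives two more results of \cite{BF19}, which hold in every characteristic. The first contains the affine case of \cite[Theorem 1.2(b)]{BF19}, and the second is from \cite[Section 3.3]{BF19}. Neither is needed for Theorem \ref{triv}.

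\begin{theorem}\label{torus}
Let $G$ be connected and reductive, with maximal torus $H$. Every principal $G$-bundle on an affine curve over $k$ is induced from an $H$-bundle.
\end{theorem}

\begin{theorem}\label{seminormal}
If the affine curve $C$ is semi-normal, the conclusion of Theorem \ref{triv} holds for every semisimple group $G$.
\end{theorem}

\section{Proof of Theorem 1.1}\label{main}

For a connected reductive group $G$ over $k$, fix a maximal torus $H$ and parametrizations $x_\alpha:\mathbb{G}_a\to G$ of the root subgroups. Principal bundles carry a right action, and are smooth and affine over their base. We use the following classical facts.
\begin{enumerate}
\item[(A)] If $K$ is the function field of an integral curve over $k$, every principal $G$-bundle on $\Spec K$ is trivial (\cite[Theorem 1.9]{Ste65} and \cite[8.6]{BS68}, with Tsen's theorem).
\item[(B)] For a field $F\supseteq k$, the group $G(F)$ is generated by $H(F)$ and the subgroups $x_\alpha(F)$. If $G$ is semisimple and simply connected, it is generated by the $x_\alpha(F)$ alone (\cite[21.15]{Bor91}, \cite[\S\S3, 5]{Ste68}).
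\item[(C)] If $C$ is an affine curve over $k$ and $\mu$ is a finite abelian group of order invertible in $k$, then $H^2_{\et}(C,\mu)=0$ \cite[Theorem VI.7.2]{Mil80}.
\item[(D)] The completed local rings of a reduced curve are reduced \cite[7.8.3]{EGA}.
\end{enumerate}
The proof in \cite{BF19} also relies on (A), on (B), and on (C) for smooth curves.

Let $A$ be a Noetherian ring, $f\in A$ a non-zero-divisor, and $\hA=\varprojlim A/f^NA$. Then $f$ is a non-zero-divisor in $\hA$, so that
$$A\subseteq A_f:=A[1/f],\qquad \hA\subseteq\hA_f:=\hA[1/f].$$
Accordingly $X(A)\subseteq X(A_f)$ and $X(\hA)\subseteq X(\hA_f)$ for every affine $A$-scheme $X$.

\begin{lemma}\label{approx}
Let $X$ be an affine $A$-scheme of finite type and $\phi:\mathbb{A}^n_{A_f}\to X$ an $A$-morphism. If $\phi(c)\in X(\hA)$ for some $c\in(\hA_f)^n$, then $\phi(a)\in X(A)$ for some $a\in(A_f)^n$.
\end{lemma}
\begin{proof}
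Embed $X$ as a closed subscheme of $\mathbb{A}^m_A$, so that $\phi$ is given by polynomials $P_1,\dots,P_m\in A_f[z_1,\dots,z_n]$. Choose $N$ so that multiplication by $f^N$ takes all coefficients of the polynomials
$$P_j(c+z)-P_j(c)\in\hA_f[z_1,\dots,z_n]$$
into $\hA$. These polynomials have no constant term, so their values lie in $\hA$ whenever all $z_i$ lie in $f^N\hA$.

We now use twice that $A/f^rA=\hA/f^r\hA$ for all $r$. First, approximating the numerator of $c_i$ by an element of $A$, we find $a_i\in A_f$ with $a_i-c_i\in f^N\hA$. The image of $P_j(a)$ in $\hA_f$ then lies in $P_j(c)+\hA=\hA$. Second, write $P_j(a)=b/f^r$ with $b\in A$. The image of $b$ lies in $f^r\hA$, hence $b\in f^rA$. Thus every coordinate of $\phi(a)$ lies in $A$.
\end{proof}

\noindent{\bf The case of reduced $C$ and simply connected $G$.}
Write $C=\Spec A$. The total ring of fractions of $A$ is the product of the function fields of the components of $C$. By (A), $E$ has a point over this ring. Taking a common denominator of its coordinates, we get a non-zero-divisor $f\in A$ and a section
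$$s\in E(A_f).$$
The zeros of $f$ are finitely many $k$-points. Choose a $k$-point of $E$ above each of them. Since $E$ is smooth over $C$, this choice lifts to compatible points over the rings $A/f^NA$. Since $E$ is affine, these define a section
$$t\in E(\hA).$$

The ring $\hA$ is the product of the completed local rings of $C$ at the zeros of $f$. It is reduced by (D), it has dimension at most one, and all its maximal ideals contain $f$. So $\hA_f$ is reduced and Artinian, that is, a finite product of fields. Over this ring $t=sg$ for some $g\in G(\hA_f)$, and (B), applied to one factor at a time, gives
\begin{equation}\label{word}
t=s\cdot x_{\alpha_1}(c_1)\cdots x_{\alpha_n}(c_n),\qquad c_i\in\hA_f.
\end{equation}
Hence the morphism
$$\phi:\mathbb{A}^n_{A_f}\to E,\qquad \phi(z)=s\cdot x_{\alpha_1}(z_1)\cdots x_{\alpha_n}(z_n),$$
satisfies $\phi(c)=t\in E(\hA)$. By Lemma \ref{approx}, $E(A)$ is not empty.\qed

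\medskip
\noindent{\bf The general case.}
The two remaining reductions are standard; compare \cite[Section 2]{BF19}. Let $\widetilde G\to G$ be the simply connected cover and $\mu=\pi_1(G)$ its scheme-theoretic kernel. As $|\mu|$ is invertible in $k$, the cover is \'etale and $\mu$ is a constant central subgroup. The sequence of pointed sets
$$H^1_{\et}(C,\widetilde G)\to H^1_{\et}(C,G)\to H^2_{\et}(C,\mu)$$
is exact \cite[IV.4.2]{Gir71}, so by (C) the bundle $E$ is induced from a $\widetilde G$-bundle. By the case already proved, that bundle has a section over $C_{\red}$, and hence so does $E$. Finally, $C$ is affine, $E$ is smooth over $C$, and the ideal of $C_{\red}$ is nilpotent. The section therefore extends to $C$.\qed

\begin{remark}
The singularities cause no difficulty because the factorization \eqref{word} takes place over $\hA_f$, which sees only the punctured branches of $C$. The way in which the branches meet affects only how large $N$ must be in Lemma \ref{approx}.
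\end{remark}

\section{Proofs of Theorems 1.2 and 1.3}

\subsection{Proof of Theorem 1.2}
Let $E$ be a principal $G$-bundle on $C=\Spec A$. We need a section of $E/H$. This scheme is smooth and affine over $C$, since $G/H$ is smooth and affine, so we may again assume that $C$ is reduced.

The construction of $f$, $s$ and $t$ in Section \ref{main} is valid for any connected reductive group. Since $H$ normalizes the root subgroups, (B) now gives
$$t=s\cdot x_{\alpha_1}(c_1)\cdots x_{\alpha_n}(c_n)\cdot h,\qquad c_i\in\hA_f,\quad h\in H(\hA_f).$$
Define $\phi$ as before and compose it with $E\to E/H$. The composite sends $c$ to the image of $t$, which lies in $(E/H)(\hA)$. Lemma \ref{approx}, with $X=E/H$, gives the required section.\qed

\subsection{Proof of Theorem 1.3}
We first recall why $\Pic(C)$ is divisible. Let $\nu:\widetilde C\to C$ be the normalization. Semi-normality means that $\mathcal{O}_C$ is the subsheaf of $\nu_*\mathcal{O}_{\widetilde C}$ consisting of functions constant on the fibres of $\nu$. The sheaf $\nu_*\mathcal{O}_{\widetilde C}^\times/\mathcal{O}_C^\times$ thus has finite support and stalks $(k^\times)^{\nu^{-1}(p)}/k^\times$, and we obtain an exact sequence
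$$\bigoplus_{p\in C(k)}(k^\times)^{\nu^{-1}(p)}/k^\times\to\Pic(C)\to\Pic(\widetilde C)\to0.$$
The first term is divisible. So is the third, because the Picard group of a smooth connected affine curve is a quotient of the group of $k$-points of the Jacobian of its smooth compactification. Hence $\Pic(C)$ is divisible.

Let $\widetilde H$ be the maximal torus of $\widetilde G$ lying over $H$. In suitable coordinates the isogeny $\widetilde H\to H$ is
$$(u_1,\dots,u_r)\mapsto(u_1^{d_1},\dots,u_r^{d_r}),\qquad d_i\geq1.$$
By Theorem \ref{torus}, $E$ is induced from an $H$-bundle, which amounts to an $r$-tuple of line bundles $(L_1,\dots,L_r)$. Choosing a $d_i$-th root of each $L_i$ lifts it to an $\widetilde H$-bundle. So $E$ is induced from a $\widetilde G$-bundle, and the latter is trivial by Theorem \ref{triv}.\qed

\end{document}
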